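# Radial generalised Pareto processes and return sets in geometric extremes of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric extreme value theory extrapolates the distribution of a radius given its direction. We show that this construction fails for standard stochastic processes, because their direction determines their radius, and that radial extrapolation is valid nonetheless. For latent Gaussian models in a Banach space, the exceedances of any Lipschitz starshaped set are approximated, without renormalisation, by a radial generalised Pareto process with zero shape. The error bound is non-asymptotic, does not involve the dimension, and covers both asymptotic dependence and asymptotic independence. For Gaussian copulas at $d$ sites it has order $(\log d/\log T)^{1/2}$ at return period $T$. The approximation also holds asymptotically for every log-concave process with exponential tails. We construct return sets in function space whose exceedances converge to a Poisson point process, with any prescribed distribution on the directions of the limit set. Finally, we determine the minimax rate for estimating rare event probabilities over latent Gaussian models, and hence the exact range of return periods to which extrapolation is possible.

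## 1 Introduction

Floods, storms and heatwaves extend over space and time, and the damage they cause depends on the whole of a random field $X$. Risk assessment requires both the probability that a functional $h(X)$ exceeds an unobserved level and the distribution of $X$ when it does. A basic summary of the extremal dependence between two sites with a common marginal distribution is
$$
\chi(s_1,s_2)=\lim_{t\to\infty}\mathbb P[X(s_2)>t\mid X(s_1)>t].
$$
The pair is asymptotically dependent if $\chi>0$ and asymptotically independent otherwise. Environmental data often suggest the latter (Huser and Wadsworth, 2022).

The classical treatment of functional exceedances rests on regular variation. It leads to generalised Pareto processes, in which the size of an exceedance is independent of its profile (Ferreira and de Haan, 2014; Dombry and Ribatet, 2015; de Fondeville and Davison, 2022). An observed event can then be lifted to a higher level by changing its size alone. This theory requires asymptotic dependence, and without it lifting has to be validated case by case (Opitz et al., 2021). Conditional extremes models allow asymptotic independence (Heffernan and Tawn, 2004; Wadsworth and Tawn, 2022), but they condition on one site at a time and need model-specific normalisations.

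The geometric approach handles both dependence classes through the limit set of a scaled sample cloud (Davis et al., 1988; Nolde and Wadsworth, 2022; Wadsworth and Campbell, 2024). With $R=\|X\|$ and $W=X/\|X\|$, Papastathopoulos et al. (2023) assume that
$$
n\,\mathbb P\left[\frac{R-b_n(w)}{a_n(w)}>z\;\Big|\;W=w\right]\to\{1+\xi(w)z\}_+^{-1/\xi(w)} \tag{1}
$$
for almost every direction $w$. They derive a Poisson limit, radial generalised Pareto distributions and return sets, and fit them in dimensions two and three. Later methods reach dimension ten (Murphy-Barltrop et al., 2024; De Monte et al., 2025), exploit graphical structure (Papastathopoulos and Wadsworth, 2026), or treat a spatial process at finitely many sites (Kakampakou and Wadsworth, 2025). In each case the justification is a limit in fixed dimension.

In this paper we remove the restriction on the dimension. We first show that (1) fails for processes as simple as the Ornstein–Uhlenbeck process in Laplace margins. We then prove, without conditioning on the direction, that
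$$
X\mid\{h(X)>t+s\}\ \approx\ (t+s+\sigma E)\,V_t . \tag{2}
$$
Here $h$ is any Lipschitz homogeneous functional, $V_t$ is the profile $X/h(X)$ of an exceedance of the lower threshold $t$, the variable $E$ is an independent standard exponential, and $\sigma>0$ is the maximum of $h$ on the limit set. When $X$ is a transformation of a Gaussian element whose norm has median $m$, the error in (2) has order $(1+s)m/\sqrt t$. No density, convexity or unique most likely point is assumed. To our knowledge, this is the first generalised Pareto approximation in function space for general risk functionals that includes asymptotically independent processes.

The main tool is Ehrhard's inequality. Its use for the tails of convex functionals of a Gaussian process is classical (Lifshits, 1995), whereas non-convex homogeneous functionals have been treated in finite dimension, under smoothness conditions, by Hashorva et al. (2015). We apply the inequality to a set and to its complement. This controls the effect of a small dilation from both sides, even when the dilated law is singular with respect to the original one. Stein's method for the exponential distribution (Chatterjee et al., 2011) then yields (2). Extrapolating in the scale of Gaussian noise is also the idea behind the asymptotic sampling method of Bucher (2009).

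The paper is organised as follows. Section 2 presents the failure of (1), the approximation theorems and the Poisson limit. Section 3 treats the estimation of rare event probabilities, and Section 4 discusses the scope of the results. Proofs are in the Appendix.

## 2 Theory

### 2.1 Notation and background

*Notation linked with processes:* Throughout, $X$ is a random element of a separable Banach space $\mathbb X$ with closed unit ball $B_1$ and unit sphere $\mathbb S$. The main examples are $\mathbb R^d$ and $C(S)$, for compact $S$, with the supremum norm. We write $E$ for a standard exponential variable independent of everything else. A *test function* on a metric space is a 1-Lipschitz function with values in $[-1,1]$. The bounded Lipschitz distance $d_{\rm BL}(X,X')$ is the supremum of $|\mathbb Ef(X)-\mathbb Ef(X')|$ over test functions.

*Notation linked with starshaped sets:* A set $Q$ that is starshaped at $0$ has radial function $r_Q(w)=\sup\{r\ge 0:rw\in Q\}$. A *risk functional* is a 1-Lipschitz map $h:\mathbb X\to[0,\infty)$ with $h(cx)=ch(x)$ for $c\ge0$. It is the gauge function of the starshaped set $\{h\le1\}$, which need not be convex or bounded. Examples are the positive parts of a value at one site and of a spatial maximum, minimum, mean or quantile. Given $h$, we put
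$$
Y=h(X),\qquad H(t)=-\log\mathbb P(Y>t),
$$
and let $V_t$ have the distribution of $X/Y$ given $Y>t$.

*Notation linked with Gaussian measures:* Let $\Phi$ be the standard normal distribution function and $M=\Phi'/(1-\Phi)$ its hazard rate. Recall that $0<M'<1$ and that $x<M(x)\le x+1$ for $x\ge0$. The map $\psi$ from standard normal to standard Laplace margins is odd, with $\psi'=M$ on $[0,\infty)$.

Let $Z$ be a centred Gaussian element of a separable Banach space $\mathbb B$. The unit ball $\mathcal K$ of its Cameron–Martin space is compact. Let $D=\{z:\|z\|\le m\}$ satisfy $\mathbb P(Z\in D)\ge1/2$. For $r\ge0$, $v\in r\mathcal K$, $c\in(0,1)$ and Borel $A\subset\mathbb B$,
$$
\mathbb P(Z\notin D+r\mathcal K)\le e^{-r^2/2},\qquad \mathbb P(Z\in v+D)\ge\tfrac12e^{-r^2/2}, \tag{3}
$$
$$
\mathbb P\{Z\in cA+(1-c)D\}\ge\Phi\big[c\,\Phi^{-1}\{\mathbb P(Z\in A)\}\big]. \tag{4}
$$
The bounds (3) follow from Gaussian isoperimetry and the Cameron–Martin formula (Borell, 1975; Ledoux, 1996). Inequality (4) is Ehrhard's inequality with one convex set (Ehrhard, 1983; Latała, 1996), stated for Banach spaces in Latała (2002, Theorem 3.1). Probabilities of Minkowski sums are inner probabilities.

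### 2.2 Radii and directions in high dimensions

The quantile set of Papastathopoulos et al. (2023) has a conditional quantile of $R$ given $W$ as its radial function. If $X$ has $d$ independent standard Laplace coordinates, then $\|X\|_1$ is gamma distributed with shape $d$ and is independent of $W$. The quantile set with return period $T$ is therefore an $\ell_1$-ball. Its radius is asymptotic to $\log T$, as the limit set predicts, only if $d=o(\log T)$. In infinite dimension the conditional distribution can degenerate altogether.

**Proposition 1.** *Suppose that either*

*(a) $X$ is centred Gaussian with infinite-dimensional support, or*

*(b) $X=\psi(Z)$ in $C[0,1]$, where $Z$ is the stationary Ornstein–Uhlenbeck process with covariance $e^{-|s-s'|}$.*

*Then $X$ is concentrated on a Borel set that meets each ray from the origin at most once. Hence $R$ given $W=w$ is degenerate for almost every $w$, and no norming functions satisfy (1).*

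A proof is given in Appendix A.1. For these processes, the quantile sets of all probability levels agree in almost every direction.

### 2.3 Latent Gaussian models and limit sets

A variable with an exponential tail grows like the square of a Gaussian variable. Our assumption expresses this relation for processes.

**Assumption 1.** *We have $X=F(U,Z)$ with $F$ measurable, where the following hold for some $L\ge1$ and $m\ge2$.*

*(i) $Z$ is centred Gaussian in $\mathbb B$, the set $\mathcal K$ lies in the unit ball of $\mathbb B$, and $\mathbb P(\|Z\|\le m)\ge1/2$.*

*(ii) $U$ is independent of $Z$, and its support is a compact metric space $\mathbb U$.*

*(iii) For all $u\in\mathbb U$, $z,z'\in\mathbb B$ and $c\in[1,2]$,*
$$
\|F(u,z)-F(u,z')\|\le L(1+\|z\|\vee\|z'\|)\,\|z-z'\|, \tag{5}
$$
$$
\|F(u,cz)-c^2F(u,z)\|\le L(c-1)(1+\|z\|). \tag{6}
$$

*(iv) The limit $F_\infty(u,z)=\lim_{j\to\infty}4^{-j}F(u,2^jz)$, which exists by (6), is continuous in $u$.*

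The condition on $\mathcal K$ only fixes the scale of the norm. The mixing variable $U$ may be constant, in which case (iv) is automatic. Conditions (5) and (6) hold for some $L$ if $F$ is the sum of a positively 2-homogeneous map that is Lipschitz on the unit ball and a Lipschitz map that is bounded at $0$, uniformly in $u$. We define
$$
\mathcal G=\{F_\infty(u,v):u\in\mathbb U,\ v\in\sqrt2\,\mathcal K\}.
$$
This set is compact and starshaped, and Theorem 3 shows that it is the limit set of the sample cloud.

**Example 1.** Let $Z$ be a continuous centred Gaussian process with unit variances on a compact set $S$, and let $X=\psi(Z)$. Since $\psi(z)-z|z|/2$ is 1-Lipschitz, Assumption 1 holds with constant $U$, $L=4$ and $\mathcal G=\{v|v|:v\in\mathcal K\}$. If $S$ has $d\ge2$ points, we may take $m=\{2\log(4d)\}^{1/2}$ for every correlation matrix. If the points are sites of one continuous process on a compact domain, then $m$ can be chosen independently of $d$.

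**Example 2.** Let $\xi$ be an independent standard normal vector in $\mathbb R^2$, so that $|\xi|^2/2$ is standard exponential. Assumption 1 holds, with latent element $(\xi,Z)$ and constant $U$, for the Laplace random field $|\xi|Z$ of Opitz (2016). It also holds for
$$
\vartheta|\xi|^2/2-(1-\vartheta)\log\{1-\Phi(Z)\},\qquad \vartheta\in[0,1],
$$
the logarithm of the model of Huser and Wadsworth (2019), which contains both dependence classes.

**Example 3.** Let $\mathbb X=\mathbb R^d$. Suppose that $R$ given $W=w$ has hazard rate $\varrho(r\mid w)=g(w)+O(r^{-1/2})$, uniformly in $w$, with $g$ continuous and positive. This covers the radial exponential and truncated gamma models in current use, with any distribution of $W$. Fix a large $r_0$, and let $U$ record $X$ if $R\le r_0$ and $W$ otherwise. In the first case put $F(x,\xi)=x$. In the second put $F(w,\xi)=rw$, where $\int_{r_0}^r\varrho(y\mid w)\,dy=|\xi|^2/2$. Then $r-|\xi|^2/\{2g(w)\}$ is Lipschitz in $\xi$, so Assumption 1 holds.

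Assumption 1 is preserved by Lipschitz 1-homogeneous maps of $X$. The class is therefore closed under marginalisation, spatial aggregation, and maxima and minima of coordinates.

### 2.4 Radial generalised Pareto processes

**Definition 1.** *Let $h$ be a risk functional, let $t,\sigma>0$, and let $V$ be a random element with $h(V)=1$. We call $(t+\sigma E)V$ a radial generalised Pareto process with zero shape, or a radial exponential process.*

In $\mathbb R^d$ this is the radial exponential distribution of Papastathopoulos et al. (2023), with location $\{h\le t\}$ and scale $\{h\le\sigma\}$. We measure the error in (2) by
$$
\Delta(t,s)=d_{\rm BL}\big(X\mid\{Y>t+s\},\ (t+s+\sigma E)V_t\big).
$$
Our main result bounds this error together with the error in the extrapolated probability.

**Theorem 1.** *Suppose that Assumption 1 holds. Let $h$ be a risk functional with $\sigma:=\max_{\mathcal G}h\ge1/L$, and put*
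$$
\varepsilon(t)=\frac m{\sqrt t}+\sup_{t'\ge t}\Big\{\frac{\sigma H(t')}{t'}-1\Big\}_+ .
$$
*There are positive constants $C$ and $\varepsilon_0$, depending only on $L$, with the following properties.*

*(i) $\varepsilon(t)\to0$ as $t\to\infty$. If $U$ is constant, then $\varepsilon(t)\le Cm/\sqrt t$ for all $t\ge m^2$.*

*(ii) If $\varepsilon(t)\le\varepsilon_0$, then for every $s\ge0$,*
$$
\big|\log\mathbb P(Y>t+s\mid Y>t)+s/\sigma\big|\le C(1+s)\,\varepsilon(t), \tag{7}
$$
$$
\Delta(t,s)\le C(1+s)\,\varepsilon(t). \tag{8}
$$

A proof is given in Appendices A.2–A.5. Since $L$ may be enlarged, the theorem applies to every risk functional that does not vanish on $\mathcal G$. In particular, each such $h(X)$ is in the Gumbel domain of attraction.

For constant $U$, a single profile distribution serves all thresholds up to $t+o(\sqrt t/m)$. In Example 1 the error at return period $T$ is at most of order $(\log d/\log T)^{1/2}$. The requirement $d=o(\log T)$ of Section 2.2 is thus replaced by $\log d=o(\log T)$, and by no requirement on $d$ for a continuous process.

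**Remark 1.** No normalisation is applied in (8), although exceedances have size of order $t$. The bound therefore persists under any map $x\mapsto\{x-a(t)\}/b(t)$ with $b(t)\ge1$. Whenever a generalised Pareto process limit or a conditional extremes limit exists under such a normalisation, the radial exponential process has the same limit.

**Remark 2.** Total variation cannot replace $d_{\rm BL}$. A radial exponential process gives probability zero to the set in Proposition 1, so in case (b) the two distributions compared in (8) are mutually singular.

A Gaussian representation is not essential. The distribution of $X$ is *log-concave* (Borell, 1974) if
$$
\mathbb P\{X\in(1-\delta)A+\delta A'\}\ge\mathbb P(X\in A)^{1-\delta}\,\mathbb P(X\in A')^{\delta} \tag{9}
$$
for all Borel $A,A'$ and $\delta\in(0,1)$. Examples include convergent random series with independent Laplace, logistic or Gumbel coefficients.

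**Theorem 2.** *Let $X$ be log-concave, and let $h$ be a risk functional with $\liminf_{t\to\infty}H(t)/t<\infty$. Then $H(t)/t\to1/\sigma$ for some $\sigma\in(0,\infty)$, and for every $s\ge0$,*
$$
\mathbb P(Y>t+s\mid Y>t)\to e^{-s/\sigma}\quad\text{and}\quad\Delta(t,s)\to0,\qquad t\to\infty .
$$

A proof is given in Appendix A.6. If $\Gamma$ is Lipschitz and 1-homogeneous, applying the theorem to a multiple of $h\circ\Gamma$ extends it to $\Gamma(X)$, which need not be log-concave.

### 2.5 Return sets and weak convergence to a Poisson point process

The exceedances of a fixed risk functional concentrate near the directions in which it is maximised on $\mathcal G$. A return set should instead be exceeded in all directions. In finite dimension, Theorem 2 and Remark 1 of Papastathopoulos et al. (2023) achieve this by means of (1). Their Poisson limit remains available when (1) fails.

**Theorem 3.** *Suppose that Assumption 1 holds with $\mathcal G\ne\{0\}$. Let $X_1,X_2,\dots$ be independent copies of $X$, with radii $R_i$ and directions $W_i$.*

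*(i) The set $\{X_1,\dots,X_n\}/\log n$ converges to $\mathcal G$ in probability in Hausdorff distance.*

*(ii) Let $\mu$ be any probability measure on $\{w\in\mathbb S:r_{\mathcal G}(w)>0\}$. There are bounded starshaped sets $Q_n$, with Lipschitz gauge functions, such that $Q_n/\log n\to\mathcal G$ in Hausdorff distance and*
$$
\sum_{i=1}^n\delta\left[\frac{R_i-r_{Q_n}(W_i)}{r_{Q_n}(W_i)/\log n},\ W_i,\ \frac i{n+1}\right]
$$
*converges weakly, on $(z_0,\infty)\times\mathbb S\times[0,1]$ for every $z_0\in\mathbb R$, to a Poisson point process with intensity $e^{-z}\,dz\,\mu(dw)\,dt$. Here $\delta[\cdot]$ denotes a Dirac measure.*

A proof is given in Appendix A.7. Part (i) is a variant of the theorem of Goodman (1988) for Gaussian samples. By part (ii), the complement of $(\log T/\log n)Q_n$ has return period asymptotic to $T$ whenever $T/n$ has a finite positive limit, and the directions of its visits asymptotically follow $\mu$.

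## 3 Statistical inference

### 3.1 Rare event probability estimation

Suppose that we observe $X_1,\dots,X_n$ and wish to estimate $p=\mathbb P\{h(X)>\tau\}$, where $p\le1/n$. Put
$$
\varepsilon_n=m/\sqrt{\log n},\qquad k=\lceil\varepsilon_n^{-2}\rceil,
$$
and let $\hat t$ be the $k$th largest of the values $h(X_i)$. Shrinking the failure set radially until it reaches $k$ observations suggests the estimator
$$
\hat p=(k/n)^{\tau/\hat t}.
$$
Estimators of this form are due to de Valk (2016), who proved consistency on the logarithmic scale, $\log\hat p/\log p\to1$, in fixed dimension. Theorem 1 controls the ratio $\hat p/p$ itself, in any dimension.

### 3.2 The range of extrapolation

Let $\mathcal M$ be the class of triples $(X,h,\tau)$ such that Assumption 1 holds with constants $L,m$ and constant $U$, $\max_{\mathcal G}h\ge1/L$, and $1/T\le p\le1/n$. Define
$$
r_{n,T}=\varepsilon_n\log(kT/n).
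$$

**Theorem 4.** *Fix $L\ge4$ and $\alpha\in(0,1)$. There are positive constants $c,C,\varepsilon_1$, depending only on $L$ and $\alpha$, such that whenever $\varepsilon_n\le\varepsilon_1$ and $T\ge3n$,*
$$
\sup_{\mathcal M}\mathbb P\{|\log(\hat p/p)|>Cr_{n,T}\}\le\alpha,\qquad
\inf_{\tilde p}\sup_{\mathcal M}\mathbb P\{|\log(\tilde p/p)|>cr_{n,T}\}\ge\tfrac14 .
$$
*The infimum is over all estimators, which may use $h$, $\tau$, $L$ and $m$.*

A proof is given in Appendix A.8. The class $\mathcal M$ increases with $m$. It follows that, for $T\ge3n$, estimation with uniformly vanishing relative error is possible if and only if
$$
m\log(T/n)=o\big(\sqrt{\log n}\big).
$$
The lower bound uses exactly homogeneous maps $F$, so it does not come from the slack allowed in (6). It also shows that the order $m/\sqrt t$ in (7) cannot be improved.

## 4 Discussion

The geometric approach has been justified by the behaviour of the radius along an exact direction. In infinite dimension the exact direction can encode the radius, for instance through the quadratic variation of the path. Theorems 1 and 2 show that this information is too fine to affect a Lipschitz functional. Radial lifting of observed events is therefore justified for many asymptotically independent processes, and the limit set supplies the scale of the lifting.

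The results have limits. Assumption 1 and log-concavity are sufficient conditions, and we have not characterised all processes satisfying (2). In particular, we do not treat inverted max-stable processes in function space. The constants are not optimised, and Theorem 2 gives no rate. Section 3 assumes independent observations and known marginal transformations. Its lower bound concerns an unknown map $F$, so a parametric model may permit longer extrapolation.

# APPENDIX

## A Proofs

In Appendices A.2–A.5, the constants $C,C_1,C_2$ and those implied by $O(\cdot)$ depend only on $L$. We decrease $\varepsilon_0\le1$ finitely many times.

### A.1 Proof of Proposition 1

(a) Gram–Schmidt orthogonalisation gives continuous linear functionals $\ell_1,\ell_2,\dots$ such that the $\ell_i(X)$ are independent standard normal. The set $\{x:n^{-1}\sum_{i\le n}\ell_i(x)^2\to1\}$ has probability one and meets each ray at most once.

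(b) Since $\psi$ is continuously differentiable, the quadratic variation of $X$ along dyadic partitions is almost surely
$$
[X]_s=\int_0^sa\{X(y)\}\,dy,\qquad a=2(\psi'\circ\psi^{-1})^2 .
$$
Let $N$ be the Borel set of paths $x$ with $x(0)\ne0$ that satisfy this identity at every dyadic $s$. If $x$ and $cx$ lie in $N$, with $c>0$, then letting $s\downarrow0$ gives $c^2a\{x(0)\}=a\{cx(0)\}$.

For $z>0$ we have $\psi''(z)\psi(z)<\psi(z)\le zM(z)<\psi'(z)^2$, so $\psi'/\psi$ is strictly decreasing. Hence $a(y)/y^2$ is strictly decreasing in $|y|$, which forces $c=1$.

In both cases the left side of (1) takes only the values $0$ and $n$, so (1) fails. ∎

### A.2 Logarithmic tail bounds

Summing (6) along the points $2^jz$ shows that $F_\infty$ exists and that $\|F(u,z)-F_\infty(u,z)\|\le L(1+\|z\|)$. Passing to the limit in (5) and (6) shows that $F_\infty(u,\cdot)$ is positively 2-homogeneous, with
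$$
\|F_\infty(u,z)-F_\infty(u,z')\|\le L(\|z\|\vee\|z'\|)\|z-z'\|.
$$
Thus $F_\infty$ is jointly continuous, $\mathcal G$ is compact and starshaped, $\sigma\le2L$, and $\|X\|\le L(1+\|Z\|)^2$. For $v\in r\mathcal K$ and $z\in v+D$,
$$
\|F(u,z)-F_\infty(u,v)\|\le L(1+r+m)m+L(1+r)\le2Lm(m+r). \tag{A.1}
$$

**Lemma 1.** *Under the assumptions of Theorem 1, for $t\ge m^2$ and every $u\in\mathbb U$,*
$$
\mathbb P[h\{F(u,Z)\}>t]\le\exp(-t/\sigma+Cm\sqrt t).
$$
*Moreover $H(t)/t\to1/\sigma$. If $U$ is constant, then $|H(t)-t/\sigma|\le Cm\sqrt t$ for $t\ge m^2$.*

*Proof.* We have $F_\infty(u,r\mathcal K)\subset(r^2/2)\mathcal G$. By (A.1),
$$
h\{F(u,z)\}\le\sigma r^2/2+2Lm(m+r),\qquad z\in D+r\mathcal K .
$$
Choose $r^2/2=t/\sigma-Cm\sqrt t$. If this number is negative, there is nothing to prove. Otherwise $r\le\sqrt{2Lt}$, and the right side is at most $t$ for large $C$. The first claim follows from (3).

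Choose $u^*\in\mathbb U$ and $v^*\in\sqrt2\mathcal K$ with $h\{F_\infty(u^*,v^*)\}=\sigma$. For $\sigma'<\sigma$ there is a neighbourhood $O$ of $u^*$ on which $h\{F_\infty(u,v^*)\}\ge\sigma'$, and $\mathbb P(U\in O)>0$. Applying (3) and (A.1) with $v=\sqrt a\,v^*$ gives
$$
\mathbb P\{Y\ge\sigma'a-2Lm(m+\sqrt{2a})\}\ge\tfrac12\mathbb P(U\in O)\,e^{-a},\qquad a>0.
$$
Hence $\limsup H(t)/t\le1/\sigma$. If $U$ is constant, take $\sigma'=\sigma$ and $a=t/\sigma+Cm\sqrt t$. Then $a\le(L+C)t$, and the threshold in the last display exceeds $t$ for large $C$. ∎

Lemma 1 proves Theorem 1(i).

### A.3 A two-sided dilation inequality

For $\delta\in(0,1/2]$ and Borel $A\subset\mathbb X$, put
$$
\lambda=\frac1{1-\delta},\qquad \rho=2L\delta m(m+\|Z\|),\qquad \Psi_\delta(q)=\Phi\{\sqrt{1-\delta}\,\Phi^{-1}(q)\},
$$
and let $q_A(u)=\mathbb P\{F(u,Z)\in A\}$.

**Lemma 2.** *Under Assumption 1,*
$$
\mathbb P\{\operatorname{dist}(\lambda X,A^c)>\rho\}\ \le\ \mathbb E\,\Psi_\delta\{q_A(U)\}\ \le\ \mathbb P\{\operatorname{dist}(\lambda X,A)\le\rho\}.
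$$

*Proof.* Fix $u$, and let $A_u=\{z:F(u,z)\in A\}$ and $c=\sqrt{1-\delta}$. Note that $1/c-1\le\delta$. If $z\in cA_u+(1-c)D$, then some $z'\in A_u$ satisfies $\|z/c-z'\|\le\delta m$. By (6) and (5),
$$
\|\lambda F(u,z)-F(u,z')\|\le L\delta(1+\|z\|)+L(1+\sqrt2\|z\|+m)\delta m\le2L\delta m(m+\|z\|).
$$
Inequality (4) and integration over $u$ give the upper bound. Apply the upper bound to $A^c$ and use $\Psi_\delta(1-q)=1-\Psi_\delta(q)$ to obtain the lower bound. ∎

Now fix $t$ with $\varepsilon:=\varepsilon(t)\le\varepsilon_0$, and write $p=\mathbb P(Y>t)$. Then
$$
t\ge 4/\varepsilon_0^2,\qquad 1\le\sqrt t\le m\sqrt t\le\varepsilon t,\qquad H(t)\le(1+\varepsilon)t/\sigma\le2Lt . \tag{A.2}
$$

**Lemma 3.** *If $A\subset\{h>t\}$ and $0<\delta\le2/t$, then*
$$
\big|\mathbb E\,\Psi_\delta\{q_A(U)\}-e^{\delta t/\sigma}\,\mathbb P(X\in A)\big|\le C\delta\varepsilon t\,p .
$$

*Proof.* Let $q=q_A(u)>0$, $\ell=\log(1/q)$ and $\ell_+=\{\log(p/q)\}_+$. Lemma 1 and (A.2) give
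$$
t/\sigma-C\varepsilon t\le\ell\le t/\sigma+C\varepsilon t+\ell_+ .
$$
In particular $q\le1/2$, so $\beta:=-\Phi^{-1}(q)\ge0$. We have
$$
\ell=\log2+\int_0^\beta M(x)\,dx,\qquad \log\frac{\Psi_\delta(q)}q=\int_{\beta\sqrt{1-\delta}}^{\beta}M(x)\,dx .
$$
Since $x\le M(x)\le x+1$, the first quantity lies in $[\beta^2/2,\ \beta^2/2+\beta+1]$ and the second in $[\delta\beta^2/2,\ \delta\beta^2/2+\delta\beta]$. Therefore
$$
\big|\log\{\Psi_\delta(q)/q\}-\delta\ell\big|\le\delta(1+\sqrt{2\ell})\le\delta\{C\sqrt t+(\ell-t/\sigma)_+\}.
$$
Together with the bounds on $\ell$, this yields
$$
e^{-C\delta\varepsilon t}q\ \le\ e^{-\delta t/\sigma}\Psi_\delta(q)\ \le\ e^{C\delta\varepsilon t}q\,e^{2\delta\ell_+}\ \le\ e^{C\delta\varepsilon t}(q+2\delta p).
$$
The last step uses $q^{1-2\delta}p^{2\delta}\le q+2\delta p$. The outer bounds also hold when $q=0$. Take expectations and use $\mathbb Eq_A(U)=\mathbb P(X\in A)\le p$, $\delta t\le2$ and $\varepsilon t\ge1$. ∎

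### A.4 Polar coordinates of an exceedance

This subsection does not use Assumption 1. Define
$$
\zeta(x)=\frac{\{h(x)-t\}_+}{\sigma},\qquad \pi(x)=\frac{t\,x}{t\vee h(x)} .
$$
The factor $t/(t\vee h)$ is at most one and is $1/t$-Lipschitz, so
$$
\|\pi(x)-\pi(x')\|\le(1+\|x\|/t)\|x-x'\|. \tag{A.3}
$$
Give $[0,\infty)\times\mathbb X$ the sum metric, and put
$$
\Delta^\circ(t)=d_{\rm BL}\big((\zeta(X),\pi(X))\mid\{Y>t\},\ (E,tV_t)\big).
$$

**Lemma 4.** *For all $b\ge1$ and $s\ge0$,*
$$
\Delta(t,0)\le(1+b+\sigma b)\Delta^\circ(t)+4\,\mathbb P(\|X\|>bt\mid Y>t)+2e^{-bt/\sigma},
$$
$$
\Delta(t,s)\le\Delta(t+s,0)+\{1+(s+\sigma)/t\}\,d_{\rm BL}(tV_{t+s},tV_t).
$$

*Proof.* The map $J(z,\theta)=(1+\sigma z/t)\theta$ sends $(\zeta(X),\pi(X))$ to $X$ on $\{Y>t\}$, and sends $(E,tV_t)$ to $(t+\sigma E)V_t$. It is $(1+b+\sigma b)$-Lipschitz on the set $\{\sigma z\le bt,\ \|\theta\|\le bt\}$. For a test function $f$, extend $f\circ J$ from this set to a $[-1,1]$-valued function with the same Lipschitz constant. Both $\sigma\zeta(X)$ and $\|\pi(X)\|$ are at most $\|X\|$. Replacing $f\circ J$ by its extension therefore costs at most the last two terms of the first bound.

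For the second bound, use the triangle inequality. The map $\theta\mapsto\mathbb Ef\{(t+s+\sigma E)\theta/t\}$ is bounded by one and has Lipschitz constant at most $1+(s+\sigma)/t$. ∎

### A.5 Proof of Theorem 1(ii)

By (3) and (A.2), there is $C_1$ such that the event $\mathcal E=\{\|Z\|\le C_1\sqrt t\}$ satisfies
$$
\mathbb P(\mathcal E^c)\le p^2e^{-2t}. \tag{A.4}
$$
On $\mathcal E$ we have $\|X\|\le Ct$ and $\rho<C_2\delta\varepsilon t$.

*Step 1: the distribution of $Y$.* Take $A=\{h>t\}$ and $\delta=a/t$, with $0<a\le2$. Since $h$ is 1-Lipschitz, Lemma 2 gives
$$
\mathbb P(\lambda Y>t+\rho)\le\mathbb E\,\Psi_\delta\{q_A(U)\}\le\mathbb P(\lambda Y\ge t-\rho).
$$
By Lemma 3, the middle term is $p\{e^{a/\sigma}+O(\varepsilon)\}$. Using (A.4) and $e^{-t}\le\varepsilon$, we obtain
$$
\mathbb P\{Y>t-a(1-C_2\varepsilon)\}\le p(e^{a/\sigma}+C\varepsilon),\qquad
\mathbb P\{Y>t-a(1+C_2\varepsilon)\}\ge p(e^{a/\sigma}-C\varepsilon).
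$$
For $0<y\le1$, choose $a=y/(1-C_2\varepsilon)$ in the first inequality and $a=y/(1+C_2\varepsilon)$ in the second. This gives
$$
|H(t)-H(t-y)-y/\sigma|\le C\varepsilon(t). \tag{A.5}
$$
The function $\varepsilon(\cdot)$ is non-increasing, so (A.5) holds at every higher level. Summing over $\lceil s\rceil$ steps proves (7). Letting $y\downarrow0$ in (A.5), and integrating the tail bound implied by (7), gives
$$
\mathbb P(Y=t)\le C\varepsilon p,\qquad \mathbb E(Y-t)_+\le Cp. \tag{A.6}
$$

*Step 2: an approximate Stein identity.* Let $\varphi:\mathbb X\to[0,1]$ vanish on $\{h\le t\}$ and satisfy
$$
|\varphi(x)-\varphi(x')|\le(1+\|x\|/t)\|x-x'\|\qquad\text{for all }x,x'. \tag{A.7}
$$
Let $A_r=\{\varphi>r\}$ and
$$
\Omega=(1+\|\lambda X\|/t)\,\rho\,\mathbf 1\{\lambda Y\ge t-\rho\}.
$$
Then
$$
\int_0^1\mathbf 1\{\operatorname{dist}(\lambda X,A_r)\le\rho\}\,dr\le\varphi(\lambda X)+\Omega,
$$
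$$
\int_0^1\mathbf 1\{\operatorname{dist}(\lambda X,A_r^c)>\rho\}\,dr\ge\varphi(\lambda X)-\Omega .
$$
Indeed, every term vanishes if $\lambda Y<t-\rho$, and otherwise both inequalities follow from (A.7). Apply Lemmas 2 and 3 to $A_r$ and integrate over $r$ to get
$$
|\mathbb E\varphi(\lambda X)-e^{\delta t/\sigma}\mathbb E\varphi(X)|\le C\delta\varepsilon tp+\mathbb E\Omega .
$$
By the reverse Fatou lemma,
$$
\limsup_{\delta\downarrow0}\frac{\mathbb E\Omega}\delta\le2Lm\,\mathbb E\big[(1+\|X\|/t)(m+\|Z\|);\,Y\ge t\big].
$$
The integrand is at most $C\sqrt t$ on $\mathcal E$, and its second moment is at most $Ct$. By (A.6) on $\mathcal E$, and by (A.4) and the Cauchy–Schwarz inequality on $\mathcal E^c$, the right side is at most $Cm\sqrt t\,p\le C\varepsilon tp$. Hence
$$
\limsup_{\delta\downarrow0}\left|\frac\sigma t\,\frac{\mathbb E\varphi(\lambda X)-\mathbb E\varphi(X)}\delta-\mathbb E\varphi(X)\right|\le C\varepsilon p. \tag{A.8}
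$$
Taking positive and negative parts extends (A.8) to $\varphi$ with values in $[-1,1]$.

*Step 3: independence of excess and profile.* Let $f$ be a test function on $[0,\infty)\times\mathbb X$. Then $\tilde f(z,\theta)=\mathbb Ef(z+E,\theta)$ is also a test function, and $\partial_z\tilde f=\tilde f-f$. Put
$$
\varphi(x)=\tilde f(0,\pi(x))-\tilde f(\zeta(x),\pi(x)).
$$
This function vanishes on $\{h\le t\}$. By (A.3), $\varphi/(2+L)$ is bounded by one and satisfies (A.7), so (A.8) applies.

If $h(x)\ge t$, then $\pi(\lambda x)=\pi(x)$ and $\zeta(\lambda x)=\zeta(x)+(\lambda-1)h(x)/\sigma$. Therefore, for every $x$,
$$
\lim_{\delta\downarrow0}\frac{\varphi(\lambda x)-\varphi(x)}\delta=\frac{h(x)}\sigma\,(f-\tilde f)(\zeta(x),\pi(x))\,\mathbf 1\{h(x)\ge t\}.
$$
The quotients are bounded by $C(1+\|x\|/t)\|x\|$, so dominated convergence applies. Writing $\zeta=\zeta(X)$ and $\pi=\pi(X)$, inequality (A.8) becomes
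$$
\left|\mathbb E\Big[f(\zeta,\pi)-\tilde f(0,\pi)+\frac{Y-t}t(f-\tilde f)(\zeta,\pi);\ Y\ge t\Big]\right|\le C\varepsilon p .
$$
By (A.6), the last summand and the event $\{Y=t\}$ contribute $O(\varepsilon p)$. Also $\mathbb E\{\tilde f(0,\pi)\mid Y>t\}=\mathbb Ef(E,tV_t)$. Dividing by $p$ gives
$$
\Delta^\circ(t)\le C\varepsilon(t). \tag{A.9}
$$

*Step 4: stability of the profile.* Let $t\le t_1\le t_2\le t_1+1$, let $\phi$ be a test function on $\mathbb X$, and put $\omega(y)=1\wedge(y-t_2)_+$. For $i=1,2$, apply (A.9) at level $t_i$ to the function $(z,\theta)\mapsto\omega(t_i+\sigma z)\phi(t\theta/t_i)$, which is $2L$-Lipschitz. This gives
$$
\mathbb E\{\omega(Y)\phi(tX/Y)\mid Y>t_i\}=\mathbb E\omega(t_i+\sigma E)\ \mathbb E\phi(tV_{t_i})+O(\varepsilon).
$$
Here $\mathbb E\omega(t_i+\sigma E)\ge\mathbb P(\sigma E>2)\ge e^{-2L}$. Dividing by the same identity with $\phi=1$, we find
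$$
\frac{\mathbb E\{\omega(Y)\phi(tX/Y)\}}{\mathbb E\,\omega(Y)}=\mathbb E\phi(tV_{t_i})+O(\varepsilon),\qquad i=1,2.
$$
The left side does not depend on $i$. Thus $d_{\rm BL}(tV_{t_1},tV_{t_2})\le C\varepsilon$, and summing over steps gives
$$
d_{\rm BL}(tV_{t+s},tV_t)\le C(1+s)\varepsilon .
$$

The first bound of Lemma 4, with $b$ a large constant, together with (A.4) and (A.9), gives $\Delta(t,0)\le C\varepsilon(t)$. The same holds at level $t+s$. The second bound of Lemma 4 now proves (8) for $s\le t$. For $s>t$ it is trivial, because $\Delta\le2$ and $\varepsilon t\ge1$. ∎

### A.6 Proof of Theorem 2

*Step 1: contraction.* Choose $m$ with $\mathbb P(\|X\|\le m)\ge1/2$. By (9),
$$
\mathbb P\{X\in(1-\delta)A+\delta mB_1\}\ge2^{-\delta}\,\mathbb P(X\in A)^{1-\delta}. \tag{A.10}
$$
With $A=\{h>t\}$ this gives
$$
H\{(1-\delta)t-\delta m\}-\log2\le(1-\delta)\{H(t)-\log2\}.
$$
So $\{H(t)-\log2\}/(t+m)$ is non-decreasing. It is eventually positive, and its limit $1/\sigma$ is finite by assumption. It follows that $H(t)/t\to1/\sigma$ and
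$$
\liminf_{t\to\infty}\{H(t+s)-H(t)\}\ge s/\sigma .
$$

*Step 2: dilation.* Borell's lemma (Borell, 1974) states that if $K$ is symmetric and convex with $\theta=\mathbb P(X\in K)>1/2$, then
$$
\mathbb P(X\notin tK)\le\theta\{(1-\theta)/\theta\}^{(t+1)/2},\qquad t\ge1.
$$
We can therefore fix a compact $K$ with $\mathbb P(X\notin tK)=o(e^{-H(t)})$.

Fix $s>0$ and $\eta\in(0,1/4)$. Let $x_1,\dots,x_N$ be an $\eta/2$-net of $K$, and put $D_j=x_j+\eta B_1$. By (9), the function $H_j(r)=-\log\mathbb P(X\in rD_j)$ is convex on $(0,\infty)$, so $H_j(r)/r$ has a limit $c_j\in[0,\infty]$. If $c_j>1/\sigma$, then $\mathbb P(X\in tD_j)=o(e^{-H(t)})$.

Suppose that $c_j\le1/\sigma$ and that $A\subset tD_j$ is Borel. Apply (9) to $A$ and $rD_j$ with $\delta=s/r$. For large $r$, the set $(1-s/r)A+sD_j$ lies within distance $3s\eta$ of $(1+s/t)A$. Letting $r\to\infty$ gives
$$
\mathbb P[\operatorname{dist}\{X,(1+s/t)A\}\le3s\eta]\ge e^{-s/\sigma}\,\mathbb P(X\in A). \tag{A.11}
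$$

For $\upsilon\in[\eta/2,\eta]$, define
$$
A_j=\{x:h(x)>t,\ \|x-tx_j\|\le t\upsilon,\ \|x-tx_i\|>t\upsilon+7s\eta\text{ for all }i<j\}.
$$
A point of $tK\cap\{h>t\}$ misses every $A_j$ only if $t\upsilon<\|x-tx_i\|\le t\upsilon+7s\eta$ for some $i$. This occurs for a fraction at most $14Ns/t$ of the values of $\upsilon$. By Fubini's theorem, we can choose $\upsilon=\upsilon(t)$ so that the sets $A_j$ with $c_j\le1/\sigma$ have total probability $\{1-o(1)\}e^{-H(t)}$.

The sets $A_j$ are at least $7s\eta$ apart. The corresponding events in (A.11) are therefore disjoint, and each implies $Y>t+s(1-4\eta)$. Summing gives
$$
\limsup_{t\to\infty}\,[H\{t+s(1-4\eta)\}-H(t)]\le s/\sigma .
$$
Since $s$ and $\eta$ are arbitrary, Step 1 now yields $H(t+s)-H(t)\to s/\sigma$. By monotonicity the convergence is locally uniform in $s$.

*Step 3: the profile.* Fix $s>0$ and put $\delta=s/(t+s)$. For Borel $B\subset\mathbb X$, apply (A.10) to
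$$
A=\{x\in tK:h(x)>t+s,\ \pi(x)\in B\}.
$$
For $x\in A$ we have $\pi\{(1-\delta)x\}=\pi(x)$. Hence every $x'\in(1-\delta)A+\delta mB_1$ satisfies $h(x')>t-\delta m$ and, by (A.3), $\operatorname{dist}\{\pi(x'),B\}\le c'/t$, where $c'$ does not depend on $B$ or $t$.

The right side of (A.10) is at least $2^{-\delta}e^{\delta H(t+s)}\mathbb P(X\in A)$, and the factor $2^{-\delta}e^{\delta H(t+s)}$ tends to $e^{s/\sigma}$. By Step 2, $\mathbb P(t-\delta m<Y\le t)=o(e^{-H(t)})$. Thus, uniformly in $B$,
$$
\mathbb P\{\operatorname{dist}(tV_t,B)\le c'/t\}\ge\mathbb P(tV_{t+s}\in B)-o(1).
$$
The Prokhorov distance between $tV_{t+s}$ and $tV_t$ therefore tends to zero, and so does $d_{\rm BL}(tV_{t+s},tV_t)$.

Consequently, for each $z\ge0$ and uniformly over test functions $\phi$,
$$
\mathbb E[\phi(\pi(X))\mathbf 1\{\zeta(X)>z\}\mid Y>t]=e^{-z}\,\mathbb E\phi(tV_t)+o(1).
$$
A test function $f(z,\theta)$ differs by at most $\eta+2\cdot\mathbf 1\{z>I\eta\}$ from
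$$
f(0,\theta)+\sum_{i=1}^I\{f(i\eta,\theta)-f((i-1)\eta,\theta)\}\mathbf 1\{z>i\eta\}.
$$
Let $t\to\infty$, then $I\to\infty$, then $\eta\to0$. This gives $\Delta^\circ(t)\to0$. Lemma 4, with $K\subset bB_1$, completes the proof. ∎

### A.7 Proof of Theorem 3

For an integer $k\ge1$, let $h_0$ be the gauge function of $\mathcal G+k^{-1}B_1$. It is $k$-Lipschitz because $\mathcal G$ is starshaped, and $0<\max_{\mathcal G}h_0<1$. Lemma 1 and Theorem 1 apply, after rescaling, to any non-negative Lipschitz 1-homogeneous functional that does not vanish on $\mathcal G$. Thus
$$
n\,\mathbb P\{h_0(X)>\log n+z\}\to0,\qquad z\in\mathbb R. \tag{A.12}
$$

(i) By (A.12), the scaled sample lies in $\mathcal G+k^{-1}B_1$ with probability tending to one. Conversely, let $x=F_\infty(u,v)$ with $v\in\sqrt2\mathcal K$, let $0<\theta<1$, and let $O$ be a neighbourhood of $u$. By (3), the event
$$
\{U\in O,\ Z\in\sqrt{\theta\log n}\,v+D\}
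$$
has probability at least $\frac12\mathbb P(U\in O)n^{-\theta}$, so it occurs in the sample with probability tending to one. On this event, (A.1) shows that $X/\log n$ is within $1/k$ of $x$ for large $n$, provided that $\theta$ is near one and $O$ is small. Apply this to a finite $1/k$-net of $\mathcal G$.

(ii) Fix $k$. Choose distinct directions $w_j$ with $r_{\mathcal G}(w_j)>0$, and finitely many positive weights $\mu_j$ summing to one, such that $\sum_j\mu_j\delta[w_j]$ is within $1/k$ of $\mu$ in $d_{\rm BL}$. Choose $N\ge k$ with $\|w_i-w_j\|>2/N$ for $i\ne j$, and put
$$
h_j(x)=\big(\|x\|-N\big\|x-\|x\|w_j\big\|\big)_+ .
$$
These functionals are Lipschitz and homogeneous. They are positive on disjoint cones, whose directions lie within $1/k$ of the $w_j$. Also $\sigma_j:=\max_{\mathcal G}h_j\ge r_{\mathcal G}(w_j)>0$.

Let $t_{j,n}$ be the $(1-\mu_j/n)$-quantile of $h_j(X)$. Lemma 1 and (7) give $t_{j,n}\sim\sigma_j\log n$ and
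$$
n\,\mathbb P\{h_j(X)>t_{j,n}(1+z/\log n)\}\to\mu_je^{-z}. \tag{A.13}
$$
Define
$$
g_{n,k}=h_0\vee\max_j\frac{h_j\log n}{t_{j,n}},\qquad Q_{n,k}=\{g_{n,k}\le\log n\}.
$$
Then $\{1-o(1)\}\mathcal G\subset Q_{n,k}/\log n\subset\mathcal G+k^{-1}B_1$. By (A.12) and (A.13), with $\phi$ ranging over test functions on $\mathbb S$,
$$
\limsup_{n\to\infty}\ \sup_\phi\Big|n\,\mathbb E[\phi(W);\,g_{n,k}(X)-\log n>z]-e^{-z}\!\int\phi\,d\mu\Big|\le\frac{2e^{-z}}k .
$$

A diagonal argument gives $k(n)\to\infty$ such that $Q_n:=Q_{n,k(n)}$ satisfies $Q_n/\log n\to\mathcal G$ and the supremum above tends to zero for every rational $z$. The first coordinate of the $i$th point in the theorem equals $g_{n,k(n)}(X_i)-\log n$. The mean measures therefore converge weakly to the stated intensity on each $(z_0,\infty)\times\mathbb S\times[0,1]$. The points are independent, and each falls in this region with probability $O(1/n)$. Hence the Laplace functionals converge to that of the Poisson process. ∎

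### A.8 Proof of Theorem 4

Constants may now depend on $L$ and $\alpha$. Put $\ell=\log(n/k)$. If $\varepsilon_1$ is small, then $n$ is large, $\frac12\log n\le\ell\le\log n$, and $1\le k\varepsilon_n^2\le2$.

*Upper bound.* Let $t_0=\inf\{t:H(t)\ge\ell\}$. By Lemma 1, $t_0$ has order $\log n$, and $\varepsilon(t)\le C\varepsilon_n$ for $t\ge t_0/2$. By (7),
$$
|H(t_0+y)-\ell-y/\sigma|\le C\varepsilon_n,\qquad |y|\le1 .
$$
The number of observations with $h(X_i)>t_0+y$ is thus binomial with mean $k\exp\{-y/\sigma+O(\varepsilon_n)\}$. Take $y=\pm C'\varepsilon_n$ with $C'$ large. Since $k\varepsilon_n\ge\sqrt k$, Chebyshev's inequality gives $|\hat t-t_0|\le C'\varepsilon_n$ with probability at least $1-\alpha$.

On this event $|H(\hat t)-\ell|\le C\varepsilon_n$. Since $H(\tau)\ge\ell+\log k$, the number $s=\tau-\hat t$ is positive. By (7),
$$
|H(\tau)-\ell-s/\sigma|\le C(1+s)\varepsilon_n .
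$$
As $H(\tau)\le\log T$, this implies $1+s\le C\log(kT/n)$. On the other hand, $-\log\hat p=\ell+s\ell/\hat t$, and Lemma 1 gives $|\ell/\hat t-1/\sigma|\le C\varepsilon_n$. Therefore $|\log(\hat p/p)|\le C(1+s)\varepsilon_n\le Cr_{n,T}$.

*Lower bound.* Take $\mathbb X=\mathbb R$, $h(x)=x_+$ and $\tau=\log T$. Put
$$
b=m/4,\qquad \eta=b\sqrt{2/\ell}\in[\varepsilon_n/3,\ \varepsilon_n/2].
$$
Let $Z=(\xi,Z')$ be standard normal in $\mathbb R^2\times\mathbb R^N$, where $N\ge b^2$. Give this space the norm $|\xi|\vee(b|z'|/\sqrt N)$, with $|\cdot|$ Euclidean. Then $\mathcal K$ lies in the unit ball, and $\mathbb P(\|Z\|>m)\le e^{-2}+1/16<1/2$. Consider
$$
F_0(\xi,z')=\frac{|\xi|^2}2,\qquad F_1(\xi,z')=\frac{|\xi|^2}2+\Big(\frac{\eta|\xi|^2}2-\frac{b\,|\xi|\,|z'|}{\sqrt N}\Big)_+ .
$$
Both maps are 2-homogeneous, satisfy (5) with $L=4$, and have $\sigma\ge1$.

Under $F_0$, the variable $X$ is standard exponential and $p=1/T$. Under $F_1$, condition on $|Z'|/\sqrt N$, which tends to one in probability as $N\to\infty$. By Scheffé's lemma, the distribution of $X$ converges in total variation to that of $\kappa(E)$, where
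$$
\kappa(y)=y+\eta\big(y-\sqrt{\ell y}\big)_+ .
$$
The function $\kappa$ is the identity on $[0,\ell]$, and $1+\eta/2\le\kappa'\le1+\eta$ on $(\ell,\infty)$. Integration by parts shows that the Kullback–Leibler divergence of $\kappa(E)$ from $E$ is
$$
\mathbb E\{\kappa(E)-E-\log\kappa'(E)\}=\mathbb E\{\kappa'(E)-1-\log\kappa'(E)\}\le\frac{\eta^2e^{-\ell}}2\le\frac1{4n}.
$$
By Pinsker's inequality, samples of size $n$ from these two distributions are within $8^{-1/2}$ in total variation. For large $N$, the samples under $F_0$ and $F_1$ are therefore within $1/2$.

The probability $p_1=\mathbb P\{\kappa(E)>\tau\}$ satisfies $\log(Tp_1)=\tau-\kappa^{-1}(\tau)$. Since $\tau-\ell=\log(kT/n)$, the bounds on $\kappa'$ give
$$
\tfrac13\eta\log(kT/n)\le\log(Tp_1)\le\eta\log(kT/n)<\log(T/n).
$$
The last inequality holds for small $\varepsilon_1$ because $\log(T/n)>1$. Thus $1/T<p_1<1/n$.

For large $N$, both models belong to $\mathcal M$, and their values of $\log p$ differ by more than $r_{n,T}/10$. An estimator cannot be within $r_{n,T}/20$ of both values. Its two error probabilities therefore sum to at least $1/2$, so one of them is at least $1/4$. ∎
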